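\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,paralist,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand\cA{\mathcal{A}}\newcommand\cF{\mathcal{F}}\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}\newcommand\cN{\mathcal{N}}\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}\newcommand\cZ{\mathcal{Z}}\newcommand\oh{\mathcal{O}}
\newcommand\GG{\mathbb{G}}\newcommand\PP{\mathbb{P}}
\newcommand\fm{\mathfrak{m}}\newcommand\fp{\mathfrak{p}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\ilim{\varprojlim}
\newcommand\hG{\widehat{\Gamma}}
\renewcommand\hat{\widehat}
\renewcommand\bar{\overline}
\renewcommand\setminus{\smallsetminus}

\title[Formal functions on Artin stacks]{Formal functions on Artin stacks with arbitrary stabilizers}
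\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complete local rings of a good moduli space are the rings of formal invariants at the closed points of the stack. We extend this theorem of Alper to stacks with arbitrary stabilizers, in all characteristics. For a morphism of finite type from an Artin stack to a noetherian algebraic space, the theorem on formal functions in degree zero holds at a point if and only if a valuative criterion is satisfied. Over a field or a complete local ring, it holds along a closed substack of the special fiber if and only if the pair is henselian.
\end{abstract}

\maketitle

\section{Introduction}

We determine when the sections of coherent sheaves on an Artin stack can be computed on a formal neighborhood. We show that (1) at a point, this is equivalent to a valuative criterion, and (2) along a closed substack, it is equivalent to a connectedness property of finite covers. No condition is placed on the stabilizers.

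Let $\phi:\cX\to Y$ be a good moduli space of a stack of finite type over a field $k$. Let $x\in\cX(k)$ be a closed point with image $y$, and let $\cX_n$ be the nilpotent thickenings of $BG_x$ in $\cX$. Alper \cite[Theorem 1.1]{local} proved that
$$\hat\oh_{Y,y}\cong\ilim\Gamma(\cX_n,\oh_{\cX_n}).$$
Here $\cX_n\cong[\Spec A_n/G_x]$, so the right side is the ring of invariants of the miniversal deformation space.

Later work has strengthened this considerably. Formal GAGA for good moduli spaces was studied in \cite{gzb}, and Alper, Hall and Rydh proved coherent completeness and an \'etale slice theorem at points with linearly reductive stabilizer \cite{luna,ahr}. The result closest to ours is their theorem on formal functions for adequate moduli spaces, along any closed substack \cite[\S4]{ahr}. For certain quotients by reductive groups, and by groups whose unipotent radical is positively graded, there are also results on higher cohomology and on algebraization of sheaves \cite{hlp,ahl,bmk}. All of these use reductivity or a grading. We replace such assumptions by a condition that is necessary as well as sufficient.

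\begin{thm}\label{point_thm}
Let $\phi:\cX\to Y$ be a morphism of finite type from an Artin stack to a noetherian algebraic space. Let $x$ be a closed point of the fiber over $y\in|Y|$, and let $\cX_n$ be the nilpotent thickenings of its residual gerbe in $\cX^h=\cX\times_Y\Spec\oh^h_{Y,y}$. The following are equivalent.
\begin{enumerate}[\upshape (a)]
\item For every coherent sheaf $\cF$ on $\cX$, the natural map
$$\phi_*\cF\otimes\hat\oh_{Y,y}\longrightarrow\ilim\Gamma(\cX_n,\cF|_{\cX_n})$$
is bijective.
\item Every integral stack finite over $\cX^h$ has exactly one point over $x$.
\item Let $O$ be a complete discrete valuation ring with algebraically closed residue field and fraction field $K$. Let $\Spec O\to Y$ send the closed point to $y$, and let $\xi:\Spec K\to\cX$ be a $Y$-morphism. Then the special fiber of the normalization of $\cX\times_Y\Spec O$ in $\xi$ has exactly one point over $x$.
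\end{enumerate}
When these hold, the modules in {\rm(a)} are finite over $\hat\oh_{Y,y}$, and the limit topology is the $\fm_y$-adic topology. If moreover $\oh_Y=\phi_*\oh_\cX$, then $\hat\oh_{Y,y}\cong\ilim\Gamma(\cX_n,\oh_{\cX_n})$ as topological rings.
\end{thm}

We call such an $x$ a \emph{henselian point} of $\phi$. The closed points of the fibers of a good or adequate moduli space are henselian (Corollary \ref{good_cor}), so Alper's isomorphism is a special case. A henselian point may also have unipotent stabilizer, and the nearby fibers need not have henselian points at all (Example \ref{unipotent_ex}).

The main step is the following theorem. A pair $(\cX,\cZ)$ is \emph{henselian} if the preimage of the closed substack $\cZ$ in every integral stack finite over $\cX$ is nonempty and connected.

\begin{thm}\label{pair_thm}
Let $R$ be an excellent ring, complete with respect to an ideal $J$ such that $R/J$ is Jacobson. Let $\cX$ be an Artin stack of finite type over $R$, and let $\cZ=V(\cI)$ be a closed substack lying over $V(J)$. Then
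$$\Gamma(\cX,\cF)\longrightarrow\ilim\Gamma(\cX,\cF/\cI^n\cF)$$
is bijective for every coherent sheaf $\cF$ if and only if $(\cX,\cZ)$ is henselian.
\end{thm}

For instance, $R$ may be a field, $\mathbb Z$, or any complete noetherian local ring. We do not assume that $\cX$ has a moduli space or is universally closed over $R$. The theorem says that if formal idempotents on finite covers are algebraic, then all formal sections of coherent sheaves are algebraic.

When every fiber has a henselian point, we obtain a global statement. It contains the theorem on formal functions of \cite{ahr}.

\begin{thm}\label{global_thm}
Let $R$ be a noetherian ring and $\phi:\cX\to\Spec R$ a morphism of finite type with a henselian point in every fiber. Let $\cF$ be a coherent sheaf on $\cX$. Then $M=\Gamma(\cX,\cF)$ is a finite $R$-module. For every closed substack $\cZ=V(\cI)$, with $J=\ker(R\to\Gamma(\cZ,\oh_\cZ))$, the natural map
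$$\ilim M/J^nM\longrightarrow\ilim\Gamma(\cX,\cF/\cI^n\cF)$$
is bijective.
\end{thm}

Two natural strengthenings are false. It is not enough that $\phi$ be universally closed with a single closed point in each geometric fiber (Example \ref{pinch_ex}). At a henselian point, both the comparison of $H^1$ and the algebraization of formal sheaves can fail (Example \ref{gaga_ex}). We also make no claim that the $\cX_n$ are quotients by the stabilizer.

The proof uses no invariant theory. In Section \ref{values_sec} we define the value of a formal section at a point which need not lie in $\cZ$, and we show that a formal section with a value at the generic point is algebraic. In Section \ref{functions_sec} we construct that value, using Laurent expansions when $J=0$ and flat descent to a projective scheme when $\cZ=V(J\oh_\cX)$. Theorems \ref{point_thm} and \ref{global_thm} are proved in Section \ref{point_sec}.

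Several ideas are borrowed. Proposition \ref{identity_prop} is modeled on the irreducibility of formal fibers of excellent henselian rings \cite[IV.18.9]{ega}. The link between algebraicity of formal functions and connectedness in finite covers goes back to Hironaka and Matsumura \cite{hm}, and our use of flattening follows Raynaud's approach to rigid geometry. The idea of replacing reductivity by topological conditions has been put forward in lectures by Rydh, under the name of topological moduli spaces. We have not seen a written account of that theory and do not use it. It may overlap with Theorem \ref{global_thm}, in particular with the finiteness assertion.

\section{Notation}

Algebraic spaces and Artin stacks are quasi-separated; the diagonal need not be separated. Finite morphisms are representable, and connected spaces are nonempty. In this section $\cX$ is of finite type over a noetherian ring $R$, and $\cZ=V(\cI)$ is a closed substack. For a stack $\cW$ over $\cX$ we put $\cW_\cZ=\cW\times_\cX\cZ$.

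A \emph{chart} is a smooth morphism $U=\Spec B\to\cX$. We write $\hat U=\Spec\hat B$, where $\hat B$ is the $\cI$-adic completion. If $R$ is excellent, then $\hat U\to U$ is regular \cite[IV.7.8.3]{ega}.

\subsection*{Henselian pairs}
Our definition is equivalent to the usual one in terms of lifting open and closed subsets of finite covers \cite[\S3]{ahr}. If $(\cX,\cZ)$ is henselian, then:
\begin{enumerate}[(H1)]
\item Every nonempty closed subset of $\cX$ meets $\cZ$. Hence $\hat U\to\cX$ is faithfully flat for every surjective chart $U$.
\item If $\cW\to\cX$ is proper and representable and $\cW$ is irreducible, then $\cW_\cZ$ is connected. This follows from Stein factorization.
\item If $\cW\to\cX$ is finite, then $(\cW,\cW_\cZ)$ is henselian. If $\cZ'\supseteq\cZ$ is closed, then $(\cX,\cZ')$ is henselian, by (H1).
\end{enumerate}

\subsection*{Normalization in a point}
Let $R$ be excellent, $K$ a field essentially of finite type over $R$, and $\xi:\Spec K\to\cX$ an $R$-morphism. The \emph{normalization of $\cX$ in $\xi$} is the relative spectrum $\cN_\xi$ of the integral closure of $\oh_\cX$ in $\xi_*\oh_{\Spec K}$.

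Its formation commutes with smooth base change. Let $U=\Spec B$ be a chart, and let $V_i$ be the connected components of the smooth $K$-space $\Spec K\times_\cX U$, with function fields $L_i$. Then $\cN_\xi\times_\cX U=\coprod\Spec B_i$, where $B_i$ is the integral closure of $B$ in $L_i$. Thus $\cN_\xi$ is integral, normal and finite over $\cX$, and the fraction field of $B_i$ is algebraically closed in $L_i$.

\subsection*{Formal sections}
For a coherent sheaf $\cF$, put $\hG(\cF)=\ilim\Gamma(\cX,\cF/\cI^n\cF)$. Its elements are \emph{formal sections}, and those coming from $\Gamma(\cX,\cF)$ are \emph{algebraic}. If $a:\Spec C\to\cX$ is a morphism with $C$ noetherian and $\cI$-adically complete, then $s\in\hG(\cF)$ has a pullback $a^*s\in a^*\cF$. This applies to $\hat U$, and to complete local rings whose closed point maps to $\cZ$. For a surjective chart $U$, the map $\hG(\cF)\to\Gamma(\hat U,\cF)$ is injective.

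\subsection*{Two classical results}
\emph{Chevalley's lemma} \cite{chevalley} says the following. If $M$ is a finite module over a complete noetherian local ring and $(K_n)$ is a decreasing sequence of submodules with zero intersection, then each $\fm^cM$ contains some $K_n$.

Let $V\to P$ be a morphism of finite type of noetherian schemes. A coherent sheaf on $V$ is \emph{flat in dimension $\ge n$} if it is $P$-flat outside a closed subset whose fibers over $P$ have dimension $<n$. The \emph{flattening theorem} \cite[I, Th\'eor\`eme 5.2.2]{rg} says that if this holds over an open $T\subseteq P$, then it holds everywhere for the strict transform under some blowup of $P$ with center disjoint from $T$. The case $n=0$ is ordinary flattening. It applies to stacks of finite type over $P$, by passing to a surjective chart.

\section{Values of formal sections}\label{values_sec}

\subsection*{Setup}
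In this section $R$ is excellent, $\cX$ is of finite type over $R$, and $(\cX,\cZ)$ is henselian. A \emph{thick point} is an $R$-morphism $\xi:\Spec A\to\cX$, where $A$ is an Artinian local ring essentially of finite type over $R$. For a chart $U$, put
$$S_U=\Spec A\times_\cX\hat U.$$
This is a noetherian algebraic space, and $S_U\to\Spec A$ is regular.

\begin{defn}
A formal section $s\in\hG(\cF)$ \emph{takes the value} $m\in\xi^*\cF$ at $\xi$ if the pullbacks of $s$ and $m$ to $S_U$ agree for every chart $U$.
\end{defn}

By (H1), a formal section takes at most one value at $\xi$.

\subsection*{The identity principle}

\begin{prop}\label{identity_prop}
If, for one chart $U$, the pullbacks of $s$ and $m$ have the same germ at one point of $S_U$, then $s$ takes the value $m$ at $\xi$.
\end{prop}

\begin{proof}
Let $K$ be the residue field of $A$. For any chart $U$, let $\delta_U$ be the difference of the two pullbacks. It is a section of $\xi^*\cF\otimes_A\oh_{S_U}$. This sheaf is an iterated extension of copies of the structure sheaf of the regular space $S_U\otimes_AK$, so its associated points are generic points of $S_U$. The support of $\delta_U$ is therefore a union of connected components.

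Let $\cN$ be the normalization of $\cX$ in $\Spec K\to\cX$. Take $V_i,L_i,B_i$ as above, and let $K_i$ be the fraction field of $B_i$. The ring $\hat B_i=B_i\otimes_B\hat B$ is normal and $\cI$-adically complete, and
$$S_U\otimes_AK=\coprod_iV_i\times_{\Spec B_i}\Spec\hat B_i.$$
By flatness, the irreducible components of the $i$-th term correspond to the minimal primes of $L_i\otimes_{B_i}\hat B_i$. As $K_i$ is algebraically closed in $L_i$, these correspond to the minimal primes of $K_i\otimes_{B_i}\hat B_i$, and hence to those of $\hat B_i$. Normality and completeness now give bijections
$$\pi_0(S_U)\cong\pi_0(\cN\times_\cX\hat U)\cong\pi_0(\cN_\cZ\times_\cX U).$$

The support of $\delta_U$ thus determines an open and closed subset $E_U$ of $\cN_\cZ\times_\cX U$. If $U'\to U$ is a smooth morphism of charts, then $S_{U'}\to S_U$ is flat, so $E_{U'}$ is the preimage of $E_U$. Hence the $E_U$ descend to an open and closed subset of $\cN_\cZ$. It is a proper subset by hypothesis. Since $\cN_\cZ$ is connected, it is empty.
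\end{proof}

We will use the proposition in the following form.

\begin{lem}\label{test_lem}
Let $\Lambda$ be a local ring essentially of finite type over $R$, and let $g:\Spec\Lambda\to\cX$ send the closed point to $\cZ$. Let $\Lambda^\circ$ be a nonzero localization of $\Lambda$, equipped with a flat map $A\to\Lambda^\circ$ and an isomorphism $g|_{\Lambda^\circ}\cong\xi|_{\Lambda^\circ}$. If the pullbacks of $s$ and $m$ agree over $\hat\Lambda\otimes_\Lambda\Lambda^\circ$, then $s$ takes the value $m$ at $\xi$.
\end{lem}

\begin{proof}
Let $U=\Spec B$ be a surjective chart. Let $\Lambda'$ be the local ring of a scheme \'etale over $\Spec\Lambda\times_\cX U$, at a point above the closed point of $\Spec\Lambda$. The noetherian ring $\Lambda'\otimes_B\hat B$ agrees with $\Lambda'$ modulo every power of $\cI$, so $\hat{\Lambda'}$ is the completion of one of its local rings. Therefore both maps in
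$$\Spec(\hat{\Lambda'}\otimes_\Lambda\Lambda^\circ)\longrightarrow\Spec\Lambda^\circ\times_\cX\hat U\longrightarrow S_U$$
are flat. The source is nonempty, and $s$ and $m$ agree on it. They then have the same germ at any point of its image, and Proposition \ref{identity_prop} applies.
\end{proof}

\subsection*{A criterion for algebraicity}
Call a coherent sheaf $\cF$ on $\cX$ \emph{primary} if $\cX$ is irreducible and every nonzero coherent subsheaf of $\cF$ has support $|\cX|$.

\begin{lem}\label{primary_lem}
The map $\Gamma(\cX,\cF)\to\hG(\cF)$ is always injective. If it is surjective for all primary sheaves on irreducible closed substacks of $\cX$, then it is surjective for all $\cF$.
\end{lem}

\begin{proof}
Injectivity follows from (H1). Suppose that $\cF\subseteq\cF'$ and that surjectivity holds for $\cF'$. A formal section of $\cF$ then comes from a section of $\cF'$, whose image in $\cF'/\cF$ vanishes by injectivity. As $\hG(\cF)\to\hG(\cF')$ is injective by flatness of $\hat U\to\cX$, surjectivity holds for $\cF$.

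If there is a counterexample, then by noetherian induction there is one, $\cF$, none of whose proper quotients is a counterexample. Any two nonzero coherent subsheaves $\cF_1,\cF_2$ of $\cF$ meet, since otherwise $\cF\subseteq\cF/\cF_1\oplus\cF/\cF_2$. If $\cF_1\ne0$ has annihilator $\cA$, then $\cA^n\cF\cap\cF_1=0$ for large $n$ by Artin--Rees. Hence $\cA^n\cF=0$, and $\cF_1$ has the same support as $\cF$.

This support is irreducible. Indeed, if $\cA_1\cA_2\cF=0$, then either $\cA_2\cF=0$, or $\cA_2\cF$ is a nonzero subsheaf supported on $V(\cA_1)$. So $\cF$ is primary on its scheme-theoretic support, a contradiction.
\end{proof}

\begin{prop}\label{generic_prop}
Let $\cF$ be primary, $\eta$ a generic point of a surjective chart $U$, and $A$ a finite free local $\oh_{U,\eta}$-algebra. If $s\in\hG(\cF)$ takes a value at $\Spec A\to\cX$, then $s$ is algebraic.
\end{prop}

\begin{proof}
Spread out $A$ to an affine scheme $T$, finite and flat over a neighborhood of $\eta$, and spread out the value to $t\in\Gamma(T,\cF)$. Since $T\times_\cX\hat U$ is quasi-compact, we may shrink the neighborhood so that $t$ and $s$ agree on $T\times_\cX\hat U$.

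The two pullbacks of $t$ to $T\times_\cX T$ agree after the faithfully flat base change $\hat U\to\cX$, where both become $s$. Hence $t$ descends to the open image $j:\cX^\circ\hookrightarrow\cX$ of $T$. The resulting section of $j_*j^*\cF$ agrees with $s$ on $\hat U$. As $\cF$ is primary, $\cF\subseteq j_*j^*\cF$. The image of $t$ in $j_*j^*\cF/\cF$ vanishes on $\hat U$, so it is zero. Thus $t$ is a section of $\cF$ inducing $s$.
\end{proof}

\section{The theorem on formal functions}\label{functions_sec}

We keep the setup of Section \ref{values_sec}. We prove two special cases of Theorem \ref{pair_thm} and then combine them.

\subsection*{Stacks over a Jacobson ring}

\begin{lem}\label{rigid_lem}
Let $C$ be a complete noetherian local $R$-algebra, and let $a,b:\Spec C\to\cX$ be $R$-morphisms sending the closed point to $\cZ$. Let $\beta$ be an isomorphism from $a$ to $b$ over an open subset $\Omega\subseteq\Spec C$. If $\beta|_{\Omega_{\rm red}}$ extends to an isomorphism over $\Spec C_{\rm red}$, then $\beta(a^*s)=b^*s$ on $\Omega$ for every formal section $s$.
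\end{lem}

\begin{proof}
The algebraic space $H=\operatorname{Isom}(a,b)$ is of finite type over $C$. Modulo each power of $\fm_C$, both $a$ and $b$ factor through a thickening of $\cZ$, so the universal isomorphism on $H$ carries $a^*s$ to $b^*s$ modulo that power. By Krull's intersection theorem, it carries $a^*s$ to $b^*s$ on an open $H^\circ\subseteq H$ containing the closed fiber. Any section of $H$ over the local scheme $\Spec C_{\rm red}$ lands in $H^\circ$. Hence so does $\beta$.
\end{proof}

\begin{prop}\label{jacobson_prop}
If $R$ is Jacobson, then every formal section is algebraic.
\end{prop}

\begin{proof}
By Lemma \ref{primary_lem} and (H3), we may assume that $s\in\hG(\cF)$ with $\cF$ primary. We may also assume that $\cZ$ is nowhere dense, since otherwise $\cI$ is nilpotent. Let $U=\Spec B$ be a surjective chart with a generic point $\eta$. Put $A=\oh_{U,\eta}$, with residue field $K$, and let $\xi:\Spec A\to\cX$ be the natural map. Choose an \'etale surjection $V\to\Spec A\times_\cX U$ with $V$ affine. Then $V$ is smooth over $A$ and flat over $U$.

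\smallskip\noindent\emph{Step 1: the closure of the image of $V_K\to U_K=U\otimes_RK$ meets the preimage of $\cZ$.}
Let $T$ be an irreducible open neighborhood of $\eta$ in $U_{\rm red}$. Let $\Sigma\subseteq T\times_RU$ be the closure of the image of $T\times_\cX U$. If $\tau\in T$ is closed, then $\kappa(\tau)$ is finite over $R$. By (H1) and (H3), the closure of $\tau$ in $\cX\otimes_R\kappa(\tau)$ meets the preimage of $\cZ$. Closures commute with smooth pullback, so $\Sigma\cap(T\times_RU_\cZ)$ has a point over $\tau$. Its image in $T$ is constructible and contains all closed points, so it contains $\eta$. Finally, $\Sigma_\eta$ is the closure of the image of $V_K$, because $T\times_\cX U\to T$ is flat.

\smallskip\noindent\emph{Step 2: a Laurent expansion of $s$.}
Choose a component of $V_{\bar K}$ such that the closure of its image meets the preimage of $\cZ$. By flatness over $U$, this component does not map into $\cZ$. Compactify it over $U_{\bar K}$, blow up the preimage of $\cZ$, and normalize. The resulting normal variety contains a prime divisor mapping into $\cZ$. Let $w$ be a general closed point of this divisor. It has a smooth affine neighborhood $W$, with \'etale coordinates $z_1,\dots,z_r$ vanishing at $w$, such that $\{z_1\ne0\}\subseteq W$ is an open subscheme of $V_{\bar K}$.

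These data are defined over a finite extension $K'$ of $K$. Choose a finite free $A$-algebra $A'$ with $A'\otimes_AK=K'$, and replace $A,K,V,\xi$ by their base changes. By Proposition \ref{generic_prop}, it suffices to show that $s$ takes a value at $\xi$.

Lift $W$ to an \'etale $A[z_1,\dots,z_r]$-algebra $E$. Since $V$ is smooth over $A$, the inclusion $\{z_1\ne0\}\subseteq V_K$ lifts to an $A$-morphism $\Spec E[1/z_1]\to V$. This gives a map $B\to E[1/z_1]$, together with an isomorphism between $\xi$ and the induced $E[1/z_1]$-point of $\cX$.

Modulo $\fm_A$, the image of $B$ lies in $E\otimes_AK$, because $W$ maps to $U$. So the $E$-subalgebra $E'\subseteq E[1/z_1]$ generated by the image of $B$ is generated by finitely many nilpotent elements. Put $\Lambda=E'_w$ and $C=\hat\Lambda$. Then
$$A[[z]]\subseteq C\subseteq L:=A[[z]][1/z_1]=C[1/z_1],$$
and $C$ is generated over $A[[z]]$ by finitely many nilpotents. We have a morphism $a:\Spec C\to\cX$ sending the closed point to $\cZ$, and an isomorphism $\gamma:a|_L\cong\xi|_L$. With $M=\xi^*\cF$, write
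$$\sigma=\gamma(a^*s)=\sum_\alpha c_\alpha z^\alpha\in M\otimes_AL=M[[z]][1/z_1].$$

\smallskip\noindent\emph{Step 3: $\sigma$ is constant.}
Let $L_n=L[\epsilon_1,\dots,\epsilon_r]/(\epsilon)^n$. Let $\iota,\theta:L\to L_n$ be the inclusion and the Taylor homomorphism $z\mapsto z+\epsilon$. They are $A$-linear and agree modulo nilpotents.

Let $C_n\subseteq L_n$ be the subring generated by $\iota(C)$, $\theta(C)$ and the $\epsilon_i$. It is generated over $A[[z]]$ by finitely many nilpotents. So it is a complete noetherian local ring, and $C_n[1/z_1]=L_n$. The pullbacks $\iota^*a$ and $\theta^*a$ are $C_n$-points of $\cX$ that coincide on $(C_n)_{\rm red}$. Over $L_n$ they are related by the isomorphism $(\theta^*\gamma)^{-1}\circ\iota^*\gamma$, which is the identity on $(L_n)_{\rm red}$. Lemma \ref{rigid_lem} gives $\iota(\sigma)=\theta(\sigma)$ for all $n$.

Comparing coefficients, we get $\binom{\alpha_i}{j}c_\alpha=0$ for all $\alpha$, all $i$ and all $j\ge1$. If $d$ is a nonzero integer, then $(1+\epsilon)^d\ne1$ in $\mathbb F_p[[\epsilon]]$ for every prime $p$. So the integers $\binom dj$, $j\ge1$, generate the unit ideal. Hence $c_\alpha=0$ for $\alpha\ne0$. By Lemma \ref{test_lem} with $\Lambda^\circ=\Lambda[1/z_1]$, the section $s$ takes the value $c_0$ at $\xi$.
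\end{proof}

\subsection*{Stacks over a complete ring}
In this subsection $R$ and $J$ are as in Theorem \ref{pair_thm}, and $\cI=J\oh_\cX$.

\begin{lem}\label{curve_lem}
Let $\Lambda$ be the complete local ring of an $R$-scheme of finite type at a closed point over $V(J)$. Every nonempty locally closed subset of $\Spec\Lambda\setminus V(J\Lambda)$ contains a prime $\fp$ such that $\dim\Lambda/\fp=1$ and $\Lambda/\fp^n$ is finite over $R$ for all $n$.
\end{lem}

\begin{proof}
The punctured spectrum of $\Lambda$ is Jacobson, which gives a prime $\fp$ in the subset with $\dim\Lambda/\fp=1$. The ring $\Lambda/(\fp^n+J\Lambda)$ is Artinian, and its residue field is finite over the Jacobson ring $R/J$. So it is a finite $R$-module. As $R$ is complete and $\Lambda/\fp^n$ is $J$-adically separated, $\Lambda/\fp^n$ is finite over $R$.
\end{proof}

\begin{lem}\label{cover_lem}
Let $U$ be a surjective chart, and let $T\subseteq U\setminus U_\cZ$ be an irreducible affine open. After shrinking $T$, there exist a projective $R$-scheme $P$ containing $T$ as a dense open, a faithfully flat morphism of schemes $q:Q\to P$ of finite type, and an $R$-morphism $g:Q\to\cX$ whose restriction to $Q_T=q^{-1}(T)$ is isomorphic to the composite $Q_T\to T\to\cX$.
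\end{lem}

\begin{proof}
Choose a smooth surjection $V\to T\times_\cX U$ with $V$ affine. After multiplying its components by affine spaces, we may assume that $V\to T$ has pure relative dimension $n$. Choose a projective $R$-scheme $P$ containing $T$ as a dense open. Choose also a projective $(P\times_RU)$-scheme $\bar V$ containing $V$ as a dense open.

The generic fiber of $\bar V\setminus V$ over $P$ has dimension $<n$. After shrinking $T$, and $V$ with it, all fibers of $\partial=\bar V_T\setminus V$ over $T$ have dimension $<n$. Let $\bar\partial\subseteq\bar V$ be its reduced closure. The sheaf $\oh_{\bar V}\oplus\oh_{\bar\partial}$ is flat in dimension $\ge n$ over $T$. Apply the flattening theorem, replacing $P$ by a blowup and $\bar V,\bar\partial$ by their strict transforms. We obtain an open $Q_1\subseteq\bar V$, whose complement has fibers of dimension $<n$, such that $Q_1$ and $Q_1\cap\bar\partial$ are flat over $P$.

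As $P$ is irreducible and the generic fiber of the flat $P$-scheme $Q_1\cap\bar\partial$ has dimension $<n$, so do all of its fibers. Put $Q=Q_1\setminus\bar\partial$. Then $Q$ is flat over $P$, the fibers of $\bar V\setminus Q$ have dimension $<n$, and $Q_T\subseteq V$. By the last property, the composite $g:Q\to U\to\cX$ has the required restriction to $Q_T$.

It remains to prove that $Q\to P$ is surjective. Since $V$ is dense in $\bar V$, every nonempty fiber of $\bar V\to P$ has dimension $\ge n$ \cite[IV.13.1.3]{ega}. So $Q$ and $\bar V$ have the same image in $P$, and this image is open. We show that it contains each closed point $p$.

The point $p$ lies over $V(J)$, because $P$ is proper over $R$. By Lemma \ref{curve_lem}, there are a one-dimensional local domain $C$, finite over $R$, and a morphism $\Spec C\to P$ sending the closed point to $p$ and the generic point $\Spec K$ into $T$. By (H1) and (H3), the closure of the resulting $K$-point of $\cX\otimes_RC$ meets the closed fiber over $C$. Hence so does the closure of the image of $V\times_T\Spec K$ in $U\otimes_RC$. This closure lies in the image of the proper morphism $\bar V\times_P\Spec C\to U\otimes_RC$. Thus $\bar V$ has a point over $p$.
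\end{proof}

\begin{prop}\label{complete_prop}
If $\cI=J\oh_\cX$, then every formal section is algebraic.
\end{prop}

\begin{proof}
As before, we may assume that $s\in\hG(\cF)$ with $\cF$ primary and $\cZ$ nowhere dense. Let $\eta$ be a generic point of a surjective chart $U$. Apply Lemma \ref{cover_lem} to a neighborhood $T$ of $\eta$, and let $j:T\to P$ be the inclusion.

By flat base change, the isomorphism over $Q_T$ gives a map $g^*\cF\to q^*j_*(\cF|_T)$. It factors through a map $\rho:g^*\cF\to q^*\cG$ for some coherent subsheaf $\cG\subseteq j_*(\cF|_T)$ with $\cG|_T=\cF|_T$. Put
$$\sigma=\rho(g^*s)\in\ilim\Gamma(Q,q^*\cG/J^nq^*\cG).$$

We claim that the two pullbacks $\sigma_1,\sigma_2$ of $\sigma$ to $Q\times_PQ$ agree. It suffices to compare them in $\cG\otimes\Lambda$, where $\Lambda$ is the complete local ring of $Q\times_PQ$ at a closed point over $V(J)$. Suppose that they differ there. Since $\Lambda$ is flat over $P$ and $\cG\subseteq j_*(\cF|_T)$, the support of $\sigma_1-\sigma_2$ meets the preimage of $T$. Choose $\fp$ in this intersection as in Lemma \ref{curve_lem}. Put $C=\Lambda/\fp^n$ and $A=C_\fp$, with $n$ so large that the images $m_1,m_2$ of $\sigma_1,\sigma_2$ in $\cG\otimes A$ are distinct.

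Let $\xi$ be the thick point $\Spec A\to T\to\cX$, so that $\cG\otimes A=\xi^*\cF$. The two projections, followed by $g$, give morphisms $a_1,a_2:\Spec C\to\cX$ that send the closed point to $\cZ$. Over $A$ each $a_i$ is identified with $\xi$, and this identification takes $a_i^*s$ to $m_i$. The ring $C$ is complete and finite over $R$. By Lemma \ref{test_lem}, $s$ takes both values $m_1$ and $m_2$ at $\xi$. This contradiction proves the claim.

By flat descent modulo each $J^n$, the element $\sigma$ comes from $\ilim\Gamma(P,\cG/J^n\cG)$. Since $P$ is proper over the complete ring $R$, this limit equals $\Gamma(P,\cG)$ \cite[III.4.1.5]{ega}. So $\sigma=q^*t$ for some $t\in\Gamma(P,\cG)$.

Choose $w\in Q$ over $V(J)$. Apply Lemma \ref{test_lem} to $\oh_{Q,w}$ and its localization $\oh_{Q,w}\otimes_{\oh_{P,q(w)}}\oh_{P,\eta}$, which is nonzero by flatness. It shows that $s$ takes the value $t_\eta$ at $\Spec\oh_{U,\eta}\to\cX$. By Proposition \ref{generic_prop}, $s$ is algebraic.
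\end{proof}

\begin{proof}[Proof of Theorem \ref{pair_thm}]
Suppose that $(\cX,\cZ)$ is henselian. By (H3), Proposition \ref{jacobson_prop} applies to each $\cX\otimes_RR/J^a$ along its intersection with $\cZ$, and Proposition \ref{complete_prop} applies to $\cX$ along $V(J\oh_\cX)$. A power of $J\oh_\cX$ lies in $\cI$, so
\begin{align*}
\hG(\cF)&=\ilim_a\,\ilim_n\Gamma(\cX,\cF/(J^a\cF+\cI^n\cF))\\
&=\ilim_a\Gamma(\cX,\cF/J^a\cF)=\Gamma(\cX,\cF).
\end{align*}
Conversely, let $f:\cW\to\cX$ be finite with $\cW$ integral. If $\hG(f_*\oh_\cW)=\Gamma(\cW,\oh_\cW)$, then this ring is a domain. Its idempotents correspond to the open and closed subsets of $\cW_\cZ$, so $\cW_\cZ$ is connected.
\end{proof}

\section{Local structure around henselian points}\label{point_sec}

\subsection*{The valuative criterion}

\begin{prop}\label{val_prop}
Let $R$ be a henselian noetherian local ring and $Y=\Spec R$, with closed point $y$. Then conditions {\rm(b)} and {\rm(c)} of Theorem $\ref{point_thm}$ are equivalent.
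\end{prop}

\begin{proof}
Let $k$ be the residue field of $R$, and let $\cZ\subseteq\cX$ be the residual gerbe of $x$. It is covered by the spectrum of a finite extension of $k$. Hence $\cZ$ is universally closed over $k$, and any stack finite over $\cZ$ has a finite discrete underlying space. In particular, (b) says that $(\cX,\cZ)$ is henselian. For an $R$-scheme $P$, write $P_0=P\otimes_Rk$.

\smallskip
Assume (c), and let $\cX'$ be integral and finite over $\cX$. Represent its generic point by a map $\Spec L\to\cX'$, where $L$ is the function field of an integral projective $R$-scheme $P$. Let $\cW\subseteq\cX'\times_RP$ be the reduced closure of this $L$-point. After blowing up $P$, we may assume that $\cW$ is flat over $P$.

For $p\in P_0$, choose $O$ as in (c) and a map $\Spec O\to P$ sending the closed point to $p$ and the generic point to the generic point. Then $\cW\times_P\Spec O$ is finite over $\cX\otimes_RO$, and by flatness it has a dense $K$-point $\xi$. So it is the image of the normalization of $\cX\otimes_RO$ in $\xi$. By (c), $\cW_\cZ$ has exactly one point over $p$.

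Thus $\cW_\cZ\to P_0$ is closed and bijective, hence a homeomorphism. Now $P_0$ is connected, because $P$ is integral and proper over the henselian ring $R$. Since $\cW\to\cX'$ is surjective, $\cX'_\cZ$ is connected. This proves (b).

\smallskip
Assume (b), and let $O$ and $\xi$ be as in (c). The normalization $\cN_\xi$ is finite over $\cX\otimes_RO$ and flat over $O$. It descends to a stack $\cW$, finite over $\cX\times_RP$ and flat over $P$, where $P$ is the spectrum of a finitely generated $R$-subalgebra of $O$ \cite[IV.11.2.6]{ega}. We may arrange that $\xi$ comes from a section of $\cW$ over a dense open $P^\circ\subseteq P$. After shrinking $P^\circ$, this section is dense in each fiber \cite[IV.9.5.3]{ega}. So the fibers of $\cW$ over $P^\circ$ are geometrically irreducible. It suffices to show that every geometric fiber of $\cW_\cZ\to P_0$ is a single point.

We first describe these fibers by a finite scheme. The reduction of $\cZ\otimes_k\bar k$ is a finite disjoint union of stacks $BG_i$. Over $BG_i$, the stack $\cW$ has the form $[D_i/G_i]$ with $D_i$ finite over $P_{\bar k}$. The group $G_i(\bar k)$ acts on $(D_i)_{\rm red}$ through its finite group of components. The scheme
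$$E=\coprod_i(D_i)_{\rm red}/\pi_0(G_i)$$
is finite over $P_{\bar k}$. It has the same connected components as $\cW_\cZ\otimes_k\bar k$, and the same points in each geometric fiber. Hence it suffices to treat the geometric fiber over a closed point $p\in P_0$.

\smallskip\noindent\emph{Case 1: there are an integral scheme $C$, finite over $R$, and an $R$-morphism $C\to P$ sending the closed point to $p$ and the generic point into $P^\circ$.}
By flatness, $\cW\times_PC$ is irreducible. It is finite over $\cX$, so it has exactly one point over $x$. The same holds for all integral finite covers of $C$, and their residue fields contain any given finite extension of $\kappa(p)$. So the geometric fiber over $p$ is a single point. This case includes $p\in P^\circ$, by taking $C=\Spec\kappa(p)$.

\smallskip
If $p\notin P^\circ$, choose an integral closed subscheme $C\subseteq P$ through $p$ that meets $P^\circ$ and has $\dim\oh_{C,p}=1$. If $C\not\subseteq P_0$, then $C$ is quasi-finite over $R$ at $p$. Then $\oh_{C,p}$ is finite over the henselian ring $R$, and Case 1 applies. One case remains.

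\smallskip\noindent\emph{Case 2: $C$ is a curve over $k$.}
Choose a smooth geometrically connected curve $C'$ over a finite extension $k'$ of $k$, with a dominant $k$-morphism $C'\to C$ whose image contains $p$. Enlarging $k'$, we may assume that $C'$ has a smooth projective model $\bar C$. By relative normalization, extend $(\cW\times_PC')_{\rm red}$ to an integral stack $\bar\cW$ finite over $\cX\times_R\bar C$. This stack is geometrically irreducible over $k'$ and proper over $\cX$. Applying (H2) after each finite extension of $k'$, we see that $\bar\cW_\cZ$ is geometrically connected over $k'$.

Let $\bar E\to\bar C\otimes_{k'}\bar k$ be the finite scheme attached to $\bar\cW_\cZ\otimes_{k'}\bar k$ as above. It is connected, and by Case 1 almost all of its closed fibers are single points. So it is irreducible and generically purely inseparable over a smooth curve. All of its fibers are therefore single points, including those above $p$.
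\end{proof}

\begin{proof}[Proof of Theorem \ref{point_thm}]
Put $R=\hat\oh_{Y,y}$ and $\cX_R=\cX\times_Y\Spec R$. The morphisms $\Spec O\to Y$ in (c) factor through $\Spec R$. So Proposition \ref{val_prop}, applied to $\oh^h_{Y,y}$ and to $R$, shows that (b) and (c) are equivalent, and that they hold exactly when $\cX_R$ is henselian along $x$. In that case Theorem \ref{pair_thm} and flat base change give (a).

Assume (a), and let $\cW$ be integral and finite over $\cX^h$. It comes from a stack finite over $\cX\times_YY'$, for some affine \'etale neighborhood $Y'$ of $y$. By Zariski's Main Theorem \cite[Th\'eor\`eme 16.5]{lmb}, this stack is open in a stack $\cW'$ finite over $\cX$. Then $\cW$ is open in $\cW'\times_\cX\cX^h$. It is also closed, being finite over $\cX^h$. Applying (a) to the direct image of $\oh_{\cW'}$ and taking a direct factor, we see that the formal functions on $\cW$ along the preimage of $x$ form the domain $\Gamma(\cW,\oh_\cW)$ when $\oh^h_{Y,y}$ is complete. In general they form the ring $\Gamma(\cW,\oh_\cW)\otimes_{\oh^h_{Y,y}}R$. To conclude, we need the finiteness assertion, which we now deduce from (a).

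Let $\cF$ be coherent on $\cX$. Put $M=\Gamma(\cX_R,\cF)$ and $M_n=\Gamma(\cX_n,\cF|_{\cX_n})$, and let $K_n=\ker(M\to M_n)$. The $M_n$ have finite length, since the residual gerbe has a flat cover by the spectrum of a finite extension of $\kappa(y)$. By (a), the $K_n$ make $M$ a complete metrizable group.

The module $M$ embeds in the sections of $\cF$ on a surjective chart of $\cX_R$. So it is the union of an increasing sequence of finite $R$-submodules $M^{(i)}$. By Chevalley's lemma, the topology induced on $M^{(i)}$ is the $\fm_y$-adic one. Hence $M^{(i)}$ is complete, and therefore closed. By Baire's theorem some $M^{(i)}$ contains some $K_n$, and so has finite colength. Thus $M$ is finite, and its topology is $\fm_y$-adic.

Returning to $\cW$, faithful flatness now shows that the domain $\Gamma(\cW,\oh_\cW)$ is finite over the henselian ring $\oh^h_{Y,y}$. It is therefore local, and so is its base change to $R$. The ring of formal functions along the preimage of $x$ is thus local, so this preimage is connected. This proves (b).
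\end{proof}

\subsection*{Completion along arbitrary closed substacks}

\begin{proof}[Proof of Theorem \ref{global_thm}]
Fix $y\in\Spec R$. By Theorem \ref{point_thm}, $M_y$ is finite over $R_y$. Choose a finite submodule $M'\subseteq M$ with $M'_y=M_y$.

Let $N\supseteq M$ be the module of sections of $\cF$ on a surjective chart. It is finite over a polynomial ring over $R$. Filtering by degree gives an exhaustive filtration by finite $R$-modules $N_d$, whose associated graded module is finite over that polynomial ring. This graded module has only finitely many associated primes over $R$. Since $M'\subseteq N_d$ for some $d$, the same is true of $N/M'$, and hence of $M/M'$. So the support of $M/M'$ is closed, and it misses $y$. By quasi-compactness, finitely many such $M'$ generate $M$.

Now put $M_n=\Gamma(\cX,\cF/\cI^n\cF)$ and $K_n=\ker(M\to M_n)$. Then $J^nM_n=0$ and $J^nM\subseteq K_n$. Let $y\in V(J)$. The stack $\cZ\otimes_R\hat R_y$ is nonempty, so by (H1) it contains the henselian point $x_y$ over $y$.

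An element $(s_n)\in\ilim M_n$ therefore restricts to a formal section along $x_y$. By Theorem \ref{point_thm}, this comes from some $t\in M\otimes\hat R_y$. The same theorem, applied to $\cF/\cI^n\cF$, shows that $t$ maps to $s_n$ in $M_n\otimes\hat R_y$. This holds for all $y\in V(J)$, so $s_n$ lies in the image of $M$. Hence $\ilim M_n=\ilim M/K_n$.

It remains to show that each $J^aM$ contains some $K_n$. For large $c$, the module $M/J^aM$ embeds in the finite product of the modules $M_y/(J^a+\fm_y^c)M_y$, where $y$ runs over its associated primes. For each such $y$, Theorem \ref{point_thm} gives $\bigcap_n(K_n\otimes\hat R_y)=0$. By Chevalley's lemma, $K_n$ maps to zero in the product for large $n$.
\end{proof}

\subsection*{Good and adequate moduli spaces}

\begin{cor}\label{good_cor}
Let $\phi:\cX\to Y$ be of finite type, with $Y$ a noetherian algebraic space and $\oh_Y=\phi_*\oh_\cX$.
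\begin{enumerate}[\upshape (i)]
\item If $\phi$ is an adequate moduli space, then every fiber has a henselian point.
\item $\phi$ is a good moduli space if and only if every fiber has a henselian point whose residual gerbe is cohomologically affine.
\end{enumerate}
\end{cor}

\begin{proof}
Adequate moduli spaces commute with flat base change. They are surjective and universally closed, and they send disjoint closed subsets to disjoint closed subsets \cite[\S5]{adequate}. So $\cX^h$ has a unique closed point $x$. If $\cW$ is integral and finite over $\cX^h$, then $\cW\to\Spec\Gamma(\cW,\oh_\cW)$ is again an adequate moduli space. By universal closedness, the domain $\Gamma(\cW,\oh_\cW)$ is integral over $\oh^h_{Y,y}$, so it is local. Hence $\cW$ has a unique closed point, that is, a unique point over $x$. This proves (i). Necessity in (ii) follows, because closed substacks of a cohomologically affine stack are cohomologically affine.

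For sufficiency, the $\cX_n$ are cohomologically affine, being nilpotent thickenings of the residual gerbe \cite[\S3]{good}. Let $\cF\to\cG$ be a surjection of coherent sheaves. The kernels of $\cF|_{\cX_n}\to\cG|_{\cX_n}$ form a surjective system, and so do their global sections. Thus $\ilim\Gamma(\cX_n,\cF|_{\cX_n})\to\ilim\Gamma(\cX_n,\cG|_{\cX_n})$ is surjective. By Theorem \ref{point_thm}, so is $\phi_*\cF\to\phi_*\cG$. Exactness on quasi-coherent sheaves follows by taking filtered colimits.
\end{proof}

\subsection*{Examples}
Let $k$ be an algebraically closed field.

\begin{example}\label{unipotent_ex}
Let $R$ be a complete noetherian local ring with residue field $k$. Let $G$ be a smooth affine $R$-group scheme with connected fibers and with $G_k$ unipotent, acting on a proper $R$-scheme $X$. Let $Z\subseteq X_k$ be the fixed locus. We claim that $([X/G],[Z/G])$ is henselian.

An integral stack finite over $[X/G]$ has the form $[X'/G]$, with $X'$ connected and proper over $R$. Then $X'_k$ is connected, and the preimage of $Z$ is its fixed locus. By a theorem of Horrocks \cite{horrocks}, the fixed locus of a smooth connected unipotent group on a connected proper $k$-scheme is connected. This proves the claim. So every invariant formal section of an equivariant coherent sheaf along $Z$ extends uniquely to an invariant section on $X$.

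For instance, over $R=k[[t]]$ let $G=\Spec R[a,(1+ta)^{-1}]$ act on $\PP^1_R$ by $z\mapsto(1+ta)z+a$. The point $\infty$ of the special fiber is henselian and has stabilizer $\GG_a$. The generic fiber is $[\PP^1/\GG_m]$. It has two closed points, and hence no henselian point.
\end{example}

\begin{example}\label{pinch_ex}
Let $\GG_m$ act on $\PP^2_k$ with weights $(0,1,2)$. Remove $(1:0:0)$, and glue the other two fixed points together to form a scheme $X$. Every orbit, over any extension of $k$, has the glued point $x$ in its closure. So $\cX=[X/\GG_m]$ is universally closed over $k$, with $x$ as the only closed point of each geometric fiber. Moreover $\Gamma(\cX,\oh_\cX)=k$. The tangent weights on the two branches at $x$ are $(-1,1)$ and $(-2,-1)$. Hence $\ilim\Gamma(\cX_n,\oh_{\cX_n})\cong k[[v]]$, which is not even finite over $k$.
\end{example}

\begin{example}\label{gaga_ex}
The closed point of $\cX=B\GG_{a,k[[t]]}$ is henselian, by Example \ref{unipotent_ex}. The remaining parts of formal GAGA fail for this stack; compare \cite{ahl}. In characteristic $0$, the character $a\mapsto\exp(ta)$ defines a formal line bundle. In characteristic $p$, the additive function $a\mapsto\sum_it^ia^{p^i}$ defines a class in $\ilim H^1(\cX_n,\oh_{\cX_n})$, and hence a formal extension of $\oh$ by $\oh$. None of these comes from $\cX$, since their reductions modulo $t^n$ have unbounded degree in $a$.
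\end{example}

\begin{example}
The Jacobson hypothesis in Theorem \ref{pair_thm} cannot be omitted. Take an excellent henselian discrete valuation ring $R$ which is not complete, with $J=0$, $\cX=\Spec R$, and $\cZ$ the closed point.
\end{example}

\begin{thebibliography}{99}
\bibitem{local} J.~Alper, \emph{Local properties of good moduli spaces}, arXiv:0904.3358.
\bibitem{good} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.
\bibitem{adequate} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.
\bibitem{ahl} J.~Alper, J.~Hall and D.~B. Lim, \emph{Coherently complete algebraic stacks in positive characteristic}, arXiv:2309.01388.
\bibitem{luna} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.
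\bibitem{ahr} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.
\bibitem{bmk} A.~Bertoloni Meli and T.~Koshikawa, \emph{Cuspidal sheaves on the stack of $L$-parameters}, arXiv:2611.00220.
\bibitem{chevalley} C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. \textbf{44} (1943), 690--708.
\bibitem{gzb} A.~Geraschenko and D.~Zureick-Brown, \emph{Formal GAGA for good moduli spaces}, arXiv:1208.2882.
\bibitem{ega} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, IV}, Publ. Math. IH\'ES (1961--1967).
\bibitem{hlp} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, arXiv:1402.3204.
\bibitem{hm} H.~Hironaka and H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.
\bibitem{horrocks} G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969), 233--242.
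\bibitem{lmb} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.
\bibitem{rg} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\end{thebibliography}

\end{document}
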